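\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Generic rigidity for the widths of negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\K{\mathcal{K}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\A{\mathcal{A}}
\def\Mod{\mathcal{M}}
\def\Lie{\mathcal{L}}
\def\Sym{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\begin{abstract}
We study the inverse problem for Gromov's volume spectrum on a closed orientable surface $M$ of genus at least two. Let $d$ be the dimension of its Teichm\"uller space. We prove that almost every hyperbolic metric on $M$ is determined among hyperbolic metrics, up to finitely many possibilities, by $d$ of its widths.

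In variable negative curvature we prove that isospectral flows are trivial, and that an isospectral family through a generic metric has at most $d$ effective parameters at that metric. Any infinite subsequence of the widths suffices for these results.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering a Riemannian surface from the min-max values of its length functional. We consider surfaces of negative curvature, first in the moduli space of hyperbolic metrics and then in the space of all smooth metrics.

The volume spectrum of a closed Riemannian manifold is a sequence $\omega_1\leq\omega_2\leq\cdots$ proposed by Gromov \cite{gromov} as a nonlinear counterpart of the Laplace eigenvalues. On a surface, the $k$-width $\omega_k$ is the infimum, over all $k$-sweepouts by modulo two boundaries, of the length of the longest member. By the Weyl law of Liokumovich, Marques and Neves \cite{lmn}, the dimension and the volume can be read from this sequence.

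Not much more is known about the inverse problem. Ambrozio, Marques and Neves \cite{amn} proved that the round projective plane is determined by its volume spectrum among all compact manifolds. Marx-Kuo \cite{marx-kuo} showed that Zoll deformations of the round two-sphere are isospectral, and asked for geometric conditions under which rigidity holds. Sun \cite{sun} computed the widths of flat two-tori and proved that they distinguish flat tori from one another. These results concern special surfaces whose widths can be computed. In higher genus, Lima \cite{lima} studied the first width of hyperbolic surfaces.

For the Laplacian, negative curvature is the classical source of rigidity. McKean \cite{mckean} proved that only finitely many hyperbolic surfaces share a spectrum, and Wolpert \cite{wolpert79} that a generic one is determined. Guillemin and Kazhdan \cite{gk} proved that negatively curved surfaces have no nontrivial isospectral deformations. These theorems use a trace formula to pass from the spectrum to the lengths of \emph{all} closed geodesics. For the widths we have a theorem of Chodosh and Mantoulidis \cite{cm} instead: each $\omega_k$ is a sum of lengths of closed geodesics. It does not say which geodesics occur.

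We obtain rigidity without identifying these geodesics. Throughout the paper, $M$ is a closed, connected, oriented surface of genus at least two,
$$d=6\,{\rm genus}(M)-6,$$
and $\K\subset\mathbb{N}$ is an arbitrary infinite set. Let $\T$ and $\Mod$ be the Teichm\"uller space and the moduli space of $M$. Our first result is a generic version of McKean's theorem.

\begin{thmA}
There is an open set of full measure in $\T$ with the following property. For each $X$ in this set there are $k_1,\dots,k_d\in\K$ such that:
\begin{itemize}
\item[(i)] $\omega_{k_1},\dots,\omega_{k_d}$ are real-analytic coordinates on a neighborhood of $X$;
\item[(ii)] only finitely many $X'\in\Mod$ satisfy $\omega_{k_i}(X')=\omega_{k_i}(X)$ for $1\leq i\leq d$.
\end{itemize}
\end{thmA}

The area of a hyperbolic surface determines its genus. Hence almost every closed orientable hyperbolic surface shares its volume spectrum with only finitely many others.

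Let $\Sym$ be the space of smooth symmetric two-tensors on $M$, and let $\N\subset\Sym$ be the open set of metrics of negative curvature. Both carry the smooth topology. A flow $\partial_tg=H(g)$ preserves the widths if it moves metrics by diffeomorphisms. We prove that no other flow does, on any open subset of $\N$.

\begin{thmB}
Let $\U\subset\N$ be open, and let $H:\U\to\Sym$ be a continuous map such that
\begin{equation}\label{lipschitz.field}
\|H(g+sw)-H(g)\|_{C^1}=O(|s|)\quad\text{as }s\to0,
\end{equation}
for each $g\in\U$ and $w\in\Sym$. Suppose that
$$\frac{d}{dt}\Big|_{t=0}\,\omega_k\big(g+tH(g)\big)=0$$
for all $g\in\U$ and $k\in\K$. Then for every $g\in\U$ there is a vector field $Y$ with $H(g)=\Lie_Yg$.
\end{thmB}

As a consequence, finitely many widths locally determine a generic metric in any prescribed finite-dimensional space of directions, modulo diffeomorphisms. The precise statement is Corollary \ref{finite.dimensional}.

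The last result concerns a single isospectral deformation. Recall \cite{tromba} that every $h\in\Sym$ can be written as
\begin{equation}\label{splitting}
h=\Lie_Yg+ug+q,
\end{equation}
where $u$ is a function and $q$ is trace-free and divergence-free. The tensor $q$ represents the velocity of the conformal class in $\T$. The space of such tensors has dimension $d$.

\begin{thmC}
There is a residual set $\G\subset\N$ with the following property. Let $\{g_t\}_{|t|<\varepsilon}$ be a smooth path with $g_0=g\in\G$ and $\omega_k(g_t)=\omega_k(g)$ for all $t$ and all $k\in\K$. If its initial velocity is written as in \eqref{splitting}, then
$$\|u\|_{L^2}\leq2\,\|q\|_{L^2}.$$
\end{thmC}

In particular, a conformal isospectral deformation of $g\in\G$ has zero initial velocity. The tangent space at $g$ of any smooth isospectral family has dimension at most $d$ modulo Lie derivatives. By contrast, every odd function on the round sphere is the velocity of a conformal isospectral deformation (\cite{guillemin}, \cite{marx-kuo}).

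These theorems fall short of the full analogues of the Laplace results. We do not prove uniqueness in Theorem A, and we do not exclude an individual isospectral path with $q\neq0$ in Theorem C. Unlike the theorem of \cite{amn}, they compare a surface only with other negatively curved surfaces. The method does not decide whether some manifold of dimension three or more is determined by its volume spectrum.

\subsection{Main ideas and organization} In negative curvature each width is piecewise the length function of a multicurve. After normalization, the widths converge to a function of the area alone, so their gradients converge weakly. The idea of differentiating the Weyl law is due to Marques, Neves and Song \cite{mns}, and it was applied to closed geodesics by Li and Staffa \cite{li-staffa}.

The new point is to compare this with \emph{second} derivatives. The Hessian of each smooth piece stays a definite distance from the Hessian of the limit. The Weyl law can therefore hold only because the widths keep switching from one piece to another. Along an isospectral direction the pieces themselves are constant, and we show that this is incompatible with the weak convergence of their gradients.

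On $\T$ the second order information is the convexity of length functions, due to Wolpert \cite{wolpert87} and made explicit by Wolf \cite{wolf}. On $\N$ we use that normalized length has a saddle structure. It is concave in conformal directions, as in Katok's proof of conformal marked length rigidity \cite{katok}. It is convex in trace-free and divergence-free directions, by a computation modeled on that of \cite{wolf}.

Section 2 collects the facts about widths that we need. In Section 3 we show that widths give local coordinates almost everywhere on $\T$. In Section 4 we extend the widths to the boundary of moduli space and prove Theorem A. Section 5 contains the equidistribution statement for generic metrics. Theorems B and C are proved in Sections 6 and 7.

\section{Preliminaries}

Let $\mathcal{Z}_1(M,\mathbb{Z}_2)$ be the space of modulo two boundaries of sets of finite perimeter, with the flat topology. The map $U\mapsto\partial U$ is a double cover, whose deck transformation is $U\mapsto M\setminus U$ (\cite{mn}, Section 5). Let $\overline\lambda$ be its class in degree one cohomology with $\mathbb{Z}_2$ coefficients.

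A $k$-sweepout is a continuous map $\Phi:P\to\mathcal{Z}_1(M,\mathbb{Z}_2)$, defined on a finite complex, such that $\Phi^*(\overline\lambda^k)\neq0$ and $\Phi$ has no concentration of mass. The latter means that the mass of $\Phi(x)$ in balls of radius $r$ tends to zero uniformly as $r\to0$. Then
$$\omega_k(g)=\inf_\Phi\,\sup_{x\in P}{\bf M}(\Phi(x)).$$
This agrees with the definition used in \cite{amn}, by Corollary 2.13 of \cite{lmn}. We write $A(g)$ for the area of $g$, and $\av(f)$ for the mean value of a function $f$ with respect to the area form.

\begin{thm}[\cite{lmn}, \cite{cm}]\label{known}
For every smooth metric $g$ on a closed surface:
\begin{itemize}
\item[(i)] $\lim_{k\to\infty}k^{-1/2}\omega_k(g)=\sqrt{\pi A(g)}$;
\item[(ii)] each $\omega_k(g)$ is a finite sum of lengths of primitive closed geodesics, with positive integer coefficients.
\end{itemize}
\end{thm}

A \emph{multicurve} is a nonzero finite sum $\Gamma=\sum m_j\gamma_j$, where $m_j\in\mathbb{N}$ and the $\gamma_j$ are distinct primitive unoriented free homotopy classes. If $g\in\N$, each class contains a unique closed geodesic. This geodesic is nondegenerate and minimizes length in its class. We write $\int_\Gamma$ for the arc length integral over these geodesics, counted with multiplicity, and $\ell_\Gamma(g)$ for their total length. The function $\ell_\Gamma$ is smooth, and
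\begin{equation}\label{first.variation}
D\ell_\Gamma(g)h=\frac12\int_\Gamma h(v,v),
\end{equation}
where $v$ is the unit tangent vector.

If $e^{-2\delta}g\leq g'\leq e^{2\delta}g$, the definitions give
\begin{equation}\label{comparison}
\Big|\log\frac{\omega_k(g')}{\omega_k(g)}\Big|\leq\delta,\qquad
\Big|\log\frac{\ell_\Gamma(g')}{\ell_\Gamma(g)}\Big|\leq\delta.
\end{equation}
For $g\in\N$ let
$$\A_k(g)=\{\Gamma:\ell_\Gamma(g)=\omega_k(g)\}.$$

\begin{lem}\label{active}
The set $\A_k(g)$ is finite and nonempty, and $\A_k(g')\subset\A_k(g)$ for all $g'$ in a neighborhood of $g$ that depends on $k$.
\end{lem}

\begin{proof}
It is nonempty by Theorem \ref{known}. Only finitely many multicurves have length below a given bound. So $\A_k(g)$ is finite, and there is $\delta>0$ such that $|\log(\ell_\Gamma(g)/\omega_k(g))|>2\delta$ for every $\Gamma\notin\A_k(g)$. Now apply \eqref{comparison}.
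\end{proof}

The next lemma is the form in which we use the Weyl law.

\begin{lem}\label{weak}
Let $\{g_s\}$ be a smooth family of metrics parametrized by a closed ball $B\subset\mathbb{R}^N$. The functions
$$F_k(s)=\log\omega_k(g_s)-\tfrac12\log A(g_s)$$
are Lipschitz uniformly in $k$, and $\nabla F_k\to0$ in the weak-$*$ topology of $L^\infty(B)$.
\end{lem}

\begin{proof}
The Lipschitz bound follows from \eqref{comparison}. By Theorem \ref{known}, the functions $F_k-\frac12\log(\pi k)$ tend to zero pointwise, and hence uniformly. Their gradients tend to zero as distributions and are bounded in $L^\infty$.
\end{proof}

\section{The widths as coordinates on Teichm\"uller space}

Locally on $\T$, points can be represented by a smooth family of hyperbolic metrics, so the results of Section 2 apply. By a \emph{length function} we mean the restriction to $\T$ of some $\ell_\Gamma$. There are countably many length functions, and they are real-analytic \cite{buser}. Let $\nabla$ and $\Hess$ refer to the Weil--Petersson metric.

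\begin{thm}[\cite{wolpert87}, \cite{wolf}]\label{convexity}
For each compact set $B\subset\T$ there is $c>0$ such that
$$\Hess L(\xi,\xi)\geq c\,L\,|\xi|^2$$
for every length function $L$ and every tangent vector $\xi$ based in $B$.
\end{thm}

We recall why $c$ does not depend on the curve. Let $\xi\neq0$ be represented by the holomorphic quadratic differential $\varphi$. Wolf's formula (\cite{wolf}, Theorem 1.1) writes $\Hess\ell_\gamma(\xi,\xi)$ as the sum of a nonnegative term and $\int_\gamma\eta$, where $(2-\Delta)\eta=2|\varphi|^2$. The function $\eta$ does not depend on $\gamma$. It is positive by the maximum principle, and it varies continuously with $\xi$.

Let $\T_0$ be the set of points of $\T$ at which distinct length functions take distinct values. It has full measure, by analyticity. If $X\in\T_0$, Lemma \ref{active} shows that each $\omega_k$ coincides with a single length function near $X$.

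\begin{prop}\label{span}
For almost every $X\in\T_0$, the differentials $d\omega_k(X)$, $k\in\K$, span $T_X^*\T$.
\end{prop}

\begin{proof}
Suppose not. By countability, there are a Borel set $E\subset\T_0$ of positive measure and length functions $L_1,\dots,L_r$, with $0\leq r<d$, such that $dL_1,\dots,dL_r$ is a basis of the span of $\{d\omega_k\}_{k\in\K}$ at every point of $E$.

Choose a closed coordinate ball $B$ such that $E\cap B$ has positive measure and $L_1,\dots,L_r$ are part of a real-analytic coordinate system near $B$. Since $r<d$, there is a nowhere vanishing real-analytic vector field $V$ near $B$ with $VL_i=0$ for every $i$. Thus
$$V\omega_k=0\quad\text{on }E\cap B,\qquad k\in\K.$$

Fix $k\in\K$, and let $L$ be a length function that agrees with $\omega_k$ on a subset of $E\cap B$ of positive measure. The two functions agree near each point of this subset, so $VL$ vanishes on it. By analyticity, $VL=0$ on all of $B$. Put $W=\nabla_VV$. Differentiating again gives
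$$0=V(VL)=\Hess L(V,V)+WL.$$
By Theorem \ref{convexity}, $W(\log L)\leq-c'$ on $B$, where $c'>0$ depends on neither $L$ nor $k$. Almost every point of $E\cap B$ belongs to one of these countably many subsets. Therefore
$$\int_{E\cap B}W(\log\omega_k)\leq-c'\,|E\cap B|<0$$
for every $k\in\K$.

The area is constant on $\T$. So Lemma \ref{weak} implies that the integral tends to zero as $k\to\infty$. This is a contradiction.
\end{proof}

\section{Finiteness for hyperbolic surfaces}

To pass from local coordinates to finiteness, we must control sequences that leave every compact subset of $\Mod$. We first show that thin necks have little effect on a fixed width. The construction is a simple variant of the gluing of sweepouts in \cite{lmn}.

\begin{lem}\label{necks}
Let $g,g'$ be metrics on $M$, and let $\phi:N\to N'$ be a diffeomorphism between smooth compact subsurfaces, possibly disconnected, with $\phi^*g'\leq\Lambda^2g$. Suppose that the closure of $M\setminus N'$ consists of $m$ disjoint annuli $S^1\times[-1,1]$, in which every circle $S^1\times\{t\}$ has $g'$-length at most $b$. Then
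$$\omega_k(g')\leq\Lambda\,\omega_k(g)+m(k+2)b.$$
\end{lem}

\begin{proof}
Let $\Phi:P\to\mathcal{Z}_1(M,\mathbb{Z}_2)$ be a $k$-sweepout. Its restriction to the $k$-skeleton is still a $k$-sweepout, so we can assume $\dim P\leq k$. The double cover
$$\tilde P=\{(x,U):\partial U=\Phi(x)\}$$
has dimension at most $k$ and carries a free involution. Hence there is a continuous odd map $a=(a_0,\dots,a_k):\tilde P\to S^k$. Define
$$U'(x,U)=\phi(U\cap N)\cup\Big\{(\theta,t):\sum_{i=0}^ka_i(x,U)t^i<0\Big\},$$
where the second set is taken in each of the $m$ annuli.

The set $U'$ varies continuously in the flat topology. Replacing $U$ by its complement replaces $U'$ by its complement, up to a null set. So $\Phi'(x)=\partial U'(x,U)$ is well defined and induces the same double cover of $P$ as $\Phi$. Thus $(\Phi')^*\overline\lambda=\Phi^*\overline\lambda$.

The cycle $\Phi'(x)$ is carried by the image under $\phi$ of part of $\Phi(x)$, together with at most $k+2$ circles in each annulus. It follows that $\Phi'$ has no concentration of mass and that
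$${\bf M}_{g'}(\Phi'(x))\leq\Lambda\,{\bf M}_g(\Phi(x))+m(k+2)b.$$
Taking the infimum over $\Phi$ proves the lemma.
\end{proof}

Let $\overline\Mod=\Mod\cup\partial\Mod$ be the Deligne--Mumford compactification. We use its standard hyperbolic description (\cite{bers}; see also \cite{hummel}, Chapter IV). It is compact and metrizable. A point $Z\in\partial\Mod$ is a complete hyperbolic surface of finite area, possibly disconnected, with at most $d/2$ pairs of cusps.

For small $b>0$, let $Z_b$ be the compact part of $Z$ bounded by the horocycles of length $b$. If $X_i\in\Mod$ converges to $Z$, there are embeddings $Z_b\to X_i$, for large $i$, under which the metrics of $X_i$ pull back to metrics converging to that of $Z$. The complement of the image consists of collars foliated by circles of length at most $2b$.

For $I=(k_1,\dots,k_d)\in\K^d$, write $\Omega_I=(\omega_{k_1},\dots,\omega_{k_d})$.

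\begin{prop}\label{boundary}
Each $\omega_k$ extends continuously to $\overline\Mod$, and $\Omega_I(\partial\Mod)$ has measure zero in $\mathbb{R}^d$.
\end{prop}

\begin{proof}
Let $X_i\to Z\in\partial\Mod$, and fix a small $b>0$. For all large $i$ and $j$, Lemma \ref{necks} gives
$$\omega_k(X_i)\leq(1+b)\,\omega_k(X_j)+d(k+2)b.$$
So the sequence $\omega_k(X_i)$ is bounded. Since $b$ is arbitrary, it is also Cauchy. This holds for every sequence in $\Mod$ that converges to $Z$, and the limits define a continuous extension.

Suppose $Z,Z'\in\partial\Mod$ are related by a $\Lambda$-Lipschitz diffeomorphism $Z\to Z'$ that is an isometry near the cusps. Applying Lemma \ref{necks} to approximating sequences and letting $b\to0$, we get $\omega_k(Z')\leq\Lambda\,\omega_k(Z)$.

Using Fenchel--Nielsen coordinates, $\partial\Mod$ is covered by countably many smooth families of hyperbolic metrics which are constant near the cusps and are parametrized by closed balls of dimension at most $d-2$. By the previous paragraph, $\Omega_I$ is Lipschitz on each ball. Its image therefore has measure zero.
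\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\mathcal{O}_I\subset\T$ be the open set of points near which $\Omega_I$ is a real-analytic coordinate system. It is invariant under the mapping class group. By Proposition \ref{span}, the union of the countably many sets $\mathcal{O}_I$ has full measure. Put
$$C_I=\Omega_I(\T\setminus\mathcal{O}_I)\cup\Omega_I(\partial\Mod).$$
This set is compact, because it is the image of a closed subset of $\overline\Mod$.

The map $\Omega_I$ is locally Lipschitz on $\T$. Its Jacobian vanishes at every point of $\T_0\setminus\mathcal{O}_I$, and hence almost everywhere on $\T\setminus\mathcal{O}_I$. By the area formula and Proposition \ref{boundary}, $C_I$ has measure zero. Consequently
$$\mathcal{V}_I=\{X\in\T:\Omega_I(X)\notin C_I\}$$
is an open subset of $\mathcal{O}_I$, and $\mathcal{O}_I\setminus\mathcal{V}_I$ has measure zero. So $\bigcup_I\mathcal{V}_I$ is open and has full measure.

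Let $X\in\mathcal{V}_I$. Property (i) holds because $X\in\mathcal{O}_I$. The fiber of $\Omega_I:\overline\Mod\to\mathbb{R}^d$ through $X$ is compact. It lies in the image of $\mathcal{O}_I$, since $\Omega_I(X)\notin C_I$. Each of its points is therefore isolated, and the fiber is finite. This proves (ii).
\end{proof}

\section{Min-max geodesics of generic metrics}

Let $\G_0\subset\N$ be the set of metrics for which distinct multicurves have distinct lengths. If $\Gamma\neq\Gamma'$, some closed geodesic occurs in them with different multiplicities. Choose a point of this geodesic that lies on none of the others. By \eqref{first.variation}, a nonnegative conformal variation concentrated near that point changes $\ell_\Gamma-\ell_{\Gamma'}$ to first order. Hence $\{\ell_\Gamma=\ell_{\Gamma'}\}$ is closed and nowhere dense, and $\G_0$ is residual.

For $g\in\G_0$, the set $\A_k(g)$ has a single element $\Gamma_k=\Gamma_k(g)$. By Lemma \ref{active},
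\begin{equation}\label{stable}
\A_k(g')=\{\Gamma_k\}\quad\text{and}\quad\omega_k(g')=\ell_{\Gamma_k}(g')
\end{equation}
for all $g'$ in a neighborhood of $g$ that depends on $k$. Let $\mu_k$ be the probability measure on the unit tangent bundle of $g$ given by normalized arc length along $\Gamma_k$, with both orientations weighted equally.

The next proposition is a variant of the equidistribution theorems of \cite{mns} and \cite{li-staffa}. We include a proof because we need the averages to involve only the multicurves that realize the widths.

\begin{prop}\label{balanced}
There is a residual set $\G\subset\G_0$ with the following property. For each $g\in\G$ there are finite convex combinations $\nu_j$ of the measures $\mu_k$, $k\in\K$, such that
\begin{equation}\label{equidistribution}
\lim_{j\to\infty}\int w(v,v)\,d\nu_j=\frac12\av(\tr_gw)
\end{equation}
for every continuous symmetric two-tensor $w$. In particular, $\int f\,d\nu_j\to\av(f)$ for every continuous function $f$ on $M$.
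\end{prop}

\begin{proof}
Let $\{w_i\}\subset\Sym$ be dense among the continuous symmetric two-tensors. Put $F_\Gamma=\log\ell_\Gamma-\frac12\log A$, so that
$$2\,DF_\Gamma(g)w=\frac1{\ell_\Gamma(g)}\int_\Gamma w(v,v)-\frac12\av(\tr_gw).$$
Let $\mathcal{W}_j$ be the set of $g\in\N$ for which there are finitely many weights $c_k\geq0$, with $k\in\K$ and $\sum c_k=1$, such that
$$\Big|\sum_kc_k\,DF_{\Gamma_k}(g)w_i\Big|<\frac1j,\qquad1\leq i\leq j,$$
for every choice of $\Gamma_k\in\A_k(g)$. This set is open by Lemma \ref{active}.

To see that it is dense, take $g\in\N$ and consider $g_s=g+\sum_{i\leq j}s_iw_i$ for $s$ in a small closed ball $B\subset\mathbb{R}^j$. By Lemma \ref{weak}, $\nabla F_k\to0$ weakly in $L^2(B)$ as $k\to\infty$ in $\K$. By Mazur's lemma, there are convex combinations of these gradients with arbitrarily small $L^2$ norm. So some convex combination satisfies $|\sum_kc_k\nabla F_k|<1/j$ on a set of positive measure.

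Two Lipschitz functions have the same gradient almost everywhere on the set where they agree, and there are countably many multicurves. Hence, for almost every $s\in B$,
$$\partial_iF_k(s)=DF_\Gamma(g_s)w_i$$
for all $i\leq j$, all $k$ and all $\Gamma\in\A_k(g_s)$. Therefore $g_s\in\mathcal{W}_j$ for some $s\in B$. Since $B$ can be arbitrarily small, $\mathcal{W}_j$ is dense.

Set $\G=\G_0\cap\bigcap_j\mathcal{W}_j$. For $g\in\G$, let $\nu_j=\sum c_k\mu_k$ with the weights provided by $\mathcal{W}_j$. Then \eqref{equidistribution} holds for each $w_i$, and for all continuous $w$ by approximation. The last assertion is the case $w=fg$.
\end{proof}

\section{Rigidity of isospectral flows}

We write $D^2$ for the second derivative with respect to the linear structure of $\Sym$, and $h^\circ$ for the trace-free part of $h$. Expanding the area element gives
\begin{equation}\label{area}
DA(g)h=\frac12\int_M\tr_gh,\qquad D^2A(g)(h,w)=-\frac12\int_M\langle h^\circ,w^\circ\rangle.
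\end{equation}

\begin{lem}\label{saddle}
Let $g\in\N$, let $u$ be a smooth function, and let $q$ be trace-free and divergence-free. For every multicurve $\Gamma$,
$$D^2\ell_\Gamma(g)(ug,ug)\leq-\frac14\int_\Gamma u^2,\qquad
D^2\ell_\Gamma(g)(q,q)\geq-\frac18\int_\Gamma|q|^2.$$
\end{lem}

\begin{proof}
It is enough to consider one closed geodesic $\gamma$, with unit tangent $v$ and unit normal $n$. Fix $h\in\Sym$, and let $\Psi(t,\phi)$ be the length of the curve $\exp_\gamma(\phi n)$ in the metric $g+th$. At $(0,0)$ we have $\Psi_\phi=0$ and
\begin{align*}
\Psi_{tt}&=-\frac14\int_\gamma h(v,v)^2,\\
\Psi_{t\phi}(\phi)&=\int_\gamma\Big(h(v,n)\,\phi'+\frac12(\nabla_nh)(v,v)\,\phi\Big),\\
\Psi_{\phi\phi}(\phi,\phi)&=\int_\gamma\big((\phi')^2-K\phi^2\big),
\end{align*}
where $\nabla$ now denotes the connection of $g$ and $K<0$ its curvature. For small $t$, the geodesic of $g+th$ is the nondegenerate minimum of $\Psi(t,\cdot)$. Hence
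$$D^2\ell_\gamma(g)(h,h)=\Psi_{tt}+\min_\phi\big(2\Psi_{t\phi}(\phi)+\Psi_{\phi\phi}(\phi,\phi)\big).$$
Taking $h=ug$ and $\phi=0$ proves the first inequality.

For $h=q$, put $a=q(v,v)$ and $b=q(v,n)$, so that $|q|^2=2(a^2+b^2)$. On a surface, a trace-free and divergence-free symmetric two-tensor satisfies the Codazzi equation. Thus
$$(\nabla_nq)(v,v)=(\nabla_vq)(n,v)=b'.$$
Integrating by parts, we find $2\Psi_{t\phi}(\phi)=\int_\gamma b\,\phi'$. Since $K<0$,
$$2\Psi_{t\phi}(\phi)+\Psi_{\phi\phi}(\phi,\phi)\geq\int_\gamma\big(b\,\phi'+(\phi')^2\big)\geq-\frac14\int_\gamma b^2.$$
Adding $\Psi_{tt}=-\frac14\int_\gamma a^2$ proves the second inequality.
\end{proof}

\begin{prop}\label{flows}
Let $\U\subset\N$ be open, and let $H:\U\to\Sym$ be continuous and satisfy \eqref{lipschitz.field}. Suppose that
\begin{equation}\label{annihilates}
D\ell_{\Gamma_k(g)}(g)\,H(g)=0
\end{equation}
for all $g\in\G_0\cap\U$ and $k\in\K$. Then $H(g)$ is a Lie derivative of $g$ for every $g\in\U$.
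\end{prop}

\begin{proof}
First fix $g\in\G\cap\U$, and write $H(g)=\Lie_Yg+ug+q$ as in \eqref{splitting}. Lengths of multicurves are invariant under isotopies. So the map $g'\mapsto H(g')-\Lie_Yg'$ satisfies the same hypotheses as $H$, and we can assume $Y=0$. Put
$$h=H(g)=q+ug,\qquad w=q-ug,\qquad g_s=g+sw.$$

Let $k\in\K$ and $\Gamma_k=\Gamma_k(g)$. By \eqref{stable}, \eqref{annihilates} and the density of $\G_0$,
\begin{equation}\label{identity.length}
D\ell_{\Gamma_k}(g_s)\,H(g_s)=0
\end{equation}
for $|s|$ small, depending on $k$. At any metric $g'\in\G\cap\U$, averaging \eqref{annihilates} by means of \eqref{equidistribution} gives $DA(g')H(g')=0$. By continuity this holds on all of $\U$, so
\begin{equation}\label{identity.area}
DA(g_s)\,H(g_s)=0.
\end{equation}

By \eqref{lipschitz.field} and the Arzel\`a--Ascoli theorem, there are $s_i\to0$ such that $(H(g_{s_i})-h)/s_i$ converges uniformly to a continuous tensor $z$. This tensor does not depend on $k$. Taking difference quotients along $s_i$ in \eqref{identity.length} and \eqref{identity.area}, we obtain
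\begin{equation}\label{differentiated}
\begin{aligned}
D\ell_{\Gamma_k}(g)z+D^2\ell_{\Gamma_k}(g)(h,w)&=0,\\
DA(g)z+D^2A(g)(h,w)&=0.
\end{aligned}
\end{equation}
By \eqref{area}, the second identity says that
\begin{equation}\label{trace.z}
\av(\tr_gz)=\av(|q|^2).
\end{equation}
In the first identity the mixed terms cancel:
$$D^2\ell_{\Gamma_k}(g)(h,w)=D^2\ell_{\Gamma_k}(g)(q,q)-D^2\ell_{\Gamma_k}(g)(ug,ug).$$
Divide that identity by $\ell_{\Gamma_k}(g)$ and apply Lemma \ref{saddle}. For every $k\in\K$ this gives
$$\int\Big(\frac12z(v,v)-\frac18|q|^2+\frac14u^2\Big)\,d\mu_k\leq0.$$
The same inequality holds for the measures $\nu_j$ of Proposition \ref{balanced}. Letting $j\to\infty$ and using \eqref{trace.z}, we get
$$\frac18\av(|q|^2)+\frac14\av(u^2)\leq0.$$
Hence $q=0$ and $u=0$. This proves the conclusion on $\G\cap\U$.

For an arbitrary $g\in\U$, choose $g_i\in\G\cap\U$ converging to $g$, and write $H(g_i)=\Lie_{Y_i}g_i$. The operator $Y\mapsto{\rm div}_g\Lie_Yg$ is elliptic and self-adjoint. It is invertible because $(M,g)$ has no nonzero Killing fields, and its inverse depends continuously on $g$. So the $Y_i$ converge to a smooth vector field $Y$, and $H(g)=\Lie_Yg$.
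\end{proof}

\begin{proof}[Proof of Theorem B]
By \eqref{stable}, the hypothesis of the theorem implies \eqref{annihilates}. The theorem follows from Proposition \ref{flows}.
\end{proof}

\begin{cor}\label{finite.dimensional}
Let $E\subset\Sym$ be a finite-dimensional subspace. For $g$ in an open and dense subset of $\N$, there are $k_1,\dots,k_r\in\K$ such that $\omega_{k_1},\dots,\omega_{k_r}$ are smooth near $g$, and every $h\in E$ annihilated by their differentials at $g$ is a Lie derivative of $g$.

If $E$ contains no nonzero Lie derivative of $g$, these widths embed a neighborhood of $g$ in $g+E$ into $\mathbb{R}^r$.
\end{cor}

\begin{proof}
For $g\in\G_0$, let
$$E(g)=\{h\in E:D\omega_k(g)h=0\text{ for all }k\in\K\}.$$
Given a nonempty open set $\U\subset\N$, choose $g_1\in\G_0\cap\U$ at which $\dim E(g)$ is least. Choose $k_1,\dots,k_r\in\K$ so that the differentials $D\omega_{k_i}(g_1)$ are independent on $E$ and have common kernel $E(g_1)$.

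By \eqref{stable}, on a neighborhood $\U'\subset\U$ of $g_1$ these widths are smooth and their differentials remain independent on $E$. Their common kernel $E'(g)\subset E$ varies smoothly with $g$. If $g\in\G_0\cap\U'$, then $E(g)\subset E'(g)$, and equality holds by the choice of $g_1$.

Fix an inner product on $E$. For $e\in E$, let $H(g)$ be the orthogonal projection of $e$ onto $E'(g)$. Proposition \ref{flows} applies to $H$. Since $e$ is arbitrary, $E'(g)$ consists of Lie derivatives of $g$ for every $g\in\U'$. This proves the first assertion. The second follows from the inverse function theorem.
\end{proof}

\section{Isospectral deformations of generic metrics}

\begin{proof}[Proof of Theorem C]
Let $\G$ be the set given by Proposition \ref{balanced}. After pulling back $g_t$ by the flow of $-Y$, we can assume that the initial velocity is $h=ug+q$. Let $z$ be the second derivative of $g_t$ at $t=0$.

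Since $\K$ is infinite, the Weyl law implies that $A(g_t)$ is constant. Differentiating twice and using \eqref{area}, we obtain
\begin{equation}\label{trace.acceleration}
\av(\tr_gz)=\av(|q|^2).
\end{equation}

Fix $k\in\K$, and let $L_k(t)$ be the $g_t$-length of the $g$-geodesics that represent $\Gamma_k=\Gamma_k(g)$, counted with multiplicity. Closed geodesics minimize length in their homotopy classes. So \eqref{stable} gives, for small $|t|$,
$$L_k(t)\geq\ell_{\Gamma_k}(g_t)=\omega_k(g_t)=\omega_k(g)=L_k(0).$$
Therefore
$$0\leq\frac{L_k''(0)}{L_k(0)}=\int\Big(\frac12z(v,v)-\frac14h(v,v)^2\Big)\,d\mu_k.$$
The same inequality holds for the measures $\nu_j$. By \eqref{equidistribution} and \eqref{trace.acceleration},
$$\limsup_{j\to\infty}\int h(v,v)^2\,d\nu_j\leq\av(|q|^2).$$

For a unit vector $v$ we have $u=h(v,v)-q(v,v)$ and $q(v,v)^2\leq\frac12|q|^2$. Hence $u^2\leq2h(v,v)^2+|q|^2$. Integrating with respect to $\nu_j$ and letting $j\to\infty$, we conclude that
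$$\av(u^2)\leq3\av(|q|^2).$$
This implies $\|u\|_{L^2}\leq2\|q\|_{L^2}$, as claimed.
\end{proof}

\end{document}
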